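# Quasi-particles in weakly interacting quantum lattice systems, one interaction at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yarotsky proved that a weak perturbation of a non-interacting gapped lattice system has one-particle subspaces with analytic dispersion, and isometric many-particle wave operators. We give a simpler proof in the same generality, including the construction of the ground state and of the infinite-volume Hamiltonian. The central estimate is a short induction that adds one interaction term at a time. Locality then follows from the Schwarz lemma. We use no nonlinear fixed-point problem, cluster expansion, weighted norm or Lieb–Robinson bound.

## 1. The theorem

Each site of $\mathbb Z^\nu$ carries a copy of a Hilbert space $\mathfrak h$, possibly infinite-dimensional, and of a self-adjoint operator $h$, possibly unbounded. We assume that $h|0\rangle=0$ for a unit vector $|0\rangle$, and that $h\ge1$ on $\mathfrak h'=|0\rangle^\perp$.

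For finite $X$, let $\mathcal A_X$ be the algebra of bounded operators on $\mathcal H_X=\mathfrak h^{\otimes X}$. Let $\mathcal A$ be the norm closure of $\bigcup_X\mathcal A_X$. Fix a finite nonempty set $\Lambda_0$ and a self-adjoint $\phi\in\mathcal A_{\Lambda_0}$. Its translate $\phi_y$ acts on $X_y=\Lambda_0+y$. Put
$$H_\Lambda=\sum_{x\in\Lambda}h_x+\sum_{y:\,X_y\subset\Lambda}\phi_y .$$

Let $\mu>0$ be a simple isolated eigenvalue of $h$, with unit eigenvector $w$. Assume that $\mu$ is not a sum of two or more nonzero points of $\operatorname{spec}h$.

Let $\Sigma$ be the set of all finite sums of points of $\operatorname{spec}h$. The sums of $n$ nonzero points form a closed subset of $[n,\infty)$. Hence $\Sigma$ is closed, and we can fix $\gamma>0$ with $\operatorname{dist}(\mu,\Sigma\setminus\{\mu\})\ge2\gamma$. For $0\le\kappa<1$ define the closed set
$$\Sigma_\kappa=\bigcup_{a\in\Sigma}\{z\in\mathbb C:|z-a|\le\kappa a\}.$$

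Inner products are linear in the second argument. The torus $\mathbb T^\nu=(\mathbb R/2\pi\mathbb Z)^\nu$ has total measure one.

**Theorem.** There are $c=c(\Lambda_0)$ and $\varepsilon_1=\varepsilon_1(\Lambda_0,\mu,\gamma)>0$ such that the following holds whenever $\varepsilon:=\|\phi\|<\varepsilon_1$.

**(A) Infinite volume.** Each $H_\Lambda$ has a non-degenerate ground state $\Omega_\Lambda$, with energy $E_\Lambda$. As $\Lambda\nearrow\mathbb Z^\nu$, the corresponding states $\omega_\Lambda$ converge on local operators to a translation-invariant state $\omega$. Let $\mathcal H$ be its GNS space, with cyclic vector $\Omega$ and translations $U_x$. There is a self-adjoint $H$ on $\mathcal H$, commuting with the $U_x$, such that
$$\langle B\Omega_\Lambda,(H_\Lambda-E_\Lambda-z)^{-1}A\Omega_\Lambda\rangle\to\langle B\Omega,(H-z)^{-1}A\Omega\rangle \tag{1}$$
for local $A,B$ and $z\notin\mathbb R$. The spectra of $H_\Lambda-E_\Lambda$ and $H$ lie in $\Sigma_{c\varepsilon}$, and $\ker H=\mathbb C\Omega$.

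**(B) One particle.** Let $\mathcal H_1$ be the spectral subspace of $H$ for $[(1-c\varepsilon)\mu,(1+c\varepsilon)\mu]$. There is a unitary $V:\mathcal H_1\to L^2(\mathbb T^\nu)$ that turns $U_x$ into multiplication by $e^{ix\cdot p}$, and $H$ into multiplication by a real analytic function $m(p)$.

**(C) Scattering.** Suppose that $m$ is not constant. Let $\mathcal F$ be the symmetric Fock space over $\mathcal H_1$. Let $H_f$ and $U_{f,x}$ be the second quantizations of $H|_{\mathcal H_1}$ and $U_x|_{\mathcal H_1}$. Let $T$ be the map (8) below, which multiplies one-particle creation operators. Then the limits
$$W_\pm=\lim_{t\to\pm\infty}e^{itH}Te^{-itH_f}$$
exist on a dense subspace and extend to isometries $\mathcal F\to\mathcal H$. Their ranges reduce $H$ and $U_x$. On these ranges, $H=W_\pm H_fW_\pm^*$ and $U_x=W_\pm U_{f,x}W_\pm^*$.

### Previous work

Parts (B) and (C) are the main results of Yarotsky [1, Theorems 4 and 5]. Part (A) is the translation-invariant case of [1, Theorems 1–3], which are taken there from [2, 3, 4]. We prove it as well, so that no result about the model is imported.

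Malyshev [5] obtained particles and scattering for the Ising model in a strong transverse field. Datta and Kennedy [6] constructed one-particle states for spin-½ systems by simplifying the Kirkwood–Thomas method [7]. Bachmann, Dybalski and Naaijkens [8] developed a model-independent scattering theory from Lieb–Robinson bounds. They take finite-dimensional spins and assume an isolated mass shell that is "regular" or "pseudo-relativistic". Stability of the gap has several other proofs, for example [9, 10, 11]. I know of no proof of (B) and (C) in full generality other than [1], which refers to [4] and [12] for details.

### What is new

The theorem is Yarotsky's. The contribution is the proof, which makes the following replacements.

| In [1] and [4] | Here |
|---|---|
| Exponential ansatz, nonlinear contraction in tree-weighted norms, commutator series | One induction, using bounded perturbation of a simple eigenvalue (Proposition 2) |
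| Cluster expansions and propagation of tree-decay estimates | The Schwarz lemma (Section 4) |
| Iterative proof of totality, and a localized orthonormal basis | Two nearby projections, and a quotient of two Fourier series (Section 5) |
| Separate expansions for existence and for isometry of $W_\pm$ | One factorization formula (Lemma 6) |

The commuting creation operators, the $\ell^1$ norm, and the use of a relative bound in that norm come from [1, 4]. The induction is modelled on Dobrushin's treatment of ratios of polymer partition functions [13]; here the ratios are ratios of ground-state vectors. Deducing decay from analyticity is a classical idea [14, 15]. Section 6 follows the Haag–Ruelle scheme, with Hepp's disjoint velocities and Cook's method; see [16].

### Constants

Distances on $\mathbb Z^\nu$ are taken in the maximum norm. Put
$$k=|\Lambda_0|,\qquad R=\max(1,\operatorname{diam}\Lambda_0),\qquad K=2\cdot3^k,\qquad c=2kK^k,$$
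$$M=2+\mu/\gamma,\qquad \varepsilon_0=\frac1{3cM},\qquad \mathbb D=\{z\in\mathbb C:|z|<\varepsilon_0\}.$$
Since $0\in\Sigma$, we have $M\ge4$, so $c\varepsilon_0\le1/12$. Write $\phi=\varepsilon\varphi$ with $\varphi=\varphi^*$ and $\|\varphi\|\le1$. We assume throughout that $q:=\varepsilon/\varepsilon_0<1$.

## 2. The algebra of creation operators

Let $\mathcal B$ be the space of sums $u=\sum_Iu_I$ over finite sets $I\subset\mathbb Z^\nu$, with
$$u_I\in(\mathfrak h')^{\otimes I},\qquad \|u\|_1=\sum_I\|u_I\|<\infty .$$
We call $u_\emptyset\in\mathbb C$ the constant term. Define $u_Iv_J=u_I\otimes v_J$ if $I\cap J=\emptyset$, and $u_Iv_J=0$ otherwise. This makes $\mathcal B$ a commutative Banach algebra with unit $1$. We also write $\|\cdot\|_1$ for operator norms on $\mathcal B$.

Let $\mathcal B_\Lambda$ be the subalgebra in which only sets $I\subset\Lambda$ occur. For finite $\Lambda$, we identify $\mathcal B_\Lambda$ with $\mathcal H_\Lambda$ by placing $|0\rangle$ on $\Lambda\setminus I$. The two norms are equivalent.

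An operator $A\in\mathcal A_X$ acts on $\mathcal B$. Since $Au_I$ has at most $2^{|X|}$ nonzero components,
$$\|A\|_1\le2^{|X|}\|A\|. \tag{2}$$
Multiplication by $u_I$ is the operator $\hat u_I=|u_I\rangle\langle0|^{\otimes I}\in\mathcal A_I$. Thus $u\mapsto\hat u=\sum_I\hat u_I$ is a contractive homomorphism $\mathcal B\to\mathcal A$. If $u\in\mathcal B_{X^c}$, then $\hat u$ commutes with $\mathcal A_X$.

The operator $H_0=\sum_xh_x$ acts on each component separately. Its domain $\mathcal D$ consists of those $u$ for which every $H_0u_I$ is defined and $\sum_I\|H_0u_I\|<\infty$. Finite sums of components are dense in $\mathcal D$ for the graph norm. Checking on components shows that $\mathcal D$ is a subalgebra and that
$$H_0(uv)=(H_0u)v+uH_0v,\qquad \sum_I|I|\,\|u_I\|\le\|H_0u\|_1,\qquad \|g(H_0)\|_1\le\sup_\Sigma|g|. \tag{3}$$

We use the circles $\Gamma_0=\{|z|=1/2\}$ and $\Gamma_\mu=\{|z-\mu|=\gamma\}$. The distance of each from $\Sigma$ equals its radius. By (3), $\|H_0(H_0-z)^{-1}\|_1$ is at most $2$ on $\Gamma_0$ and at most $M$ on $\Gamma_\mu$.

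The Riesz projection of $H_0$ for $\Gamma_0$ has range $\mathbb C1$. By the hypothesis on $\mu$, the one for $\Gamma_\mu$ has as its range the closed span of the one-site vectors $w_x$.

**Lemma 1.** Let $S:\mathcal D\to\mathcal B$ be linear. If $z\notin\Sigma$ and $\|S(H_0-z)^{-1}\|_1\le\theta<1$, then
$$(H_0+S-z)^{-1}=(H_0-z)^{-1}\sum_{n\ge0}\bigl(-S(H_0-z)^{-1}\bigr)^n. \tag{4}$$
Suppose the bound holds with $\theta<1/2$ on one of the two circles. Then the Riesz projections $P$ of $H_0+S$ and $P_0$ of $H_0$ for that circle satisfy $\|P-P_0\|_1\le\theta/(1-\theta)$. Moreover, $P$ maps $\operatorname{Ran}P_0$ bijectively onto $\operatorname{Ran}P$.

*Proof.* Formula (4) is the Neumann series. Integrating it over the circle gives the bound. Both $PP_0$ on $\operatorname{Ran}P$ and $P_0P$ on $\operatorname{Ran}P_0$ equal $1-(P-P_0)^2$. They are invertible because $\|P-P_0\|_1<1$. ∎

## 3. Adding one interaction at a time

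For a finite set $Y\subset\mathbb Z^\nu$ and complex couplings $\lambda\in\mathbb D^Y$, put
$$H(\lambda)=H_0+\sum_{y\in Y}\lambda_y\varphi_y,\qquad X_Y=\bigcup_{y\in Y}X_y .$$

Suppose that $\psi\in\mathcal B_{X_Y}\cap\mathcal D$ has constant term $1$ and that $H(\lambda)\psi=E\psi$. Since $\psi-1$ is nilpotent, $\psi$ is invertible in $\mathcal B_{X_Y}\cap\mathcal D$. For a local operator $A$, write
$$A^\psi=\hat\psi^{-1}A\hat\psi .$$
For $u\in\mathcal D$ we have $(H(\lambda)-E)(u\psi)=[H(\lambda),\hat u]\psi$. By (3), this gives
$$L:=\hat\psi^{-1}(H(\lambda)-E)\hat\psi=H_0+F,\qquad Fu=\sum_{y\in Y}\lambda_y[\varphi_y,\hat u]^\psi1 . \tag{5}$$

**Proposition 2.** For each finite $Y$ there is a unique analytic map $\psi_Y:\mathbb D^Y\to\mathcal B_{X_Y}$ whose value at $\lambda$ is an eigenvector of $H(\lambda)$ with constant term $1$. With $F_Y$ given by (5), it satisfies:

1. $\|\psi_Y\,\psi_{Y\setminus\{y\}}^{-1}-1\|_1\le1/2$ for every $y\in Y$.
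2. $\|A^{\psi_Y}\|_1\le K^{|X|}\|A\|$ for every finite $X$ and every $A\in\mathcal A_X$.
3. $\|F_Yu\|_1\le c|\lambda|_\infty\|H_0u\|_1$ for every $u\in\mathcal D$.

Here $\psi_{Y'}$, for $Y'\subset Y$, is evaluated at the restriction of $\lambda$.

*Proof. Uniqueness.* The eigenvalue of such a family is the constant term of $\sum_y\lambda_y\varphi_y\psi_Y$, so it tends to $0$ with $\lambda$. For small $\lambda$, Lemma 1 shows that $H(\lambda)$ has just one eigenvalue inside $\Gamma_0$, and that it is simple. Two such families therefore agree near $0$, and hence everywhere.

For the rest we use induction on $|Y|$. If $Y=\emptyset$, take $\psi=1$ and use (2). Now assume the proposition for all proper subsets of $Y$.

*Existence and item 1.* Pick any $y\in Y$ and put $\psi=\psi_{Y\setminus\{y\}}$. Up to an additive constant, $\hat\psi^{-1}H(\lambda)\hat\psi$ equals $H_0+S$, where
$$S=F_{Y\setminus\{y\}}+\lambda_y\varphi_y^\psi .$$
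On $\Gamma_0$, the induction hypothesis gives
$$\|S(H_0-z)^{-1}\|_1\le2c\varepsilon_0+2K^k\varepsilon_0\le3c\varepsilon_0\le\tfrac14 .$$
By Lemma 1, the Riesz projection $\Pi$ of $H_0+S$ has rank one, and $\|\Pi1-1\|_1\le1/3$. Divide $\Pi1$ by its constant term. The result is an eigenvector $v$ of $H_0+S$ with
$$\|v-1\|_1\le\frac{1/3}{2/3}=\frac12 .$$
By (4), $v$ is analytic in $\lambda$ and lies in $\mathcal B_{X_Y}$. So $\psi_Y=v\psi$ is the required family. By uniqueness it does not depend on the choice of $y$. Hence item 1 holds for every $y$.

*Item 2.* Remove from $Y$, one at a time, those $y$ for which $X_y$ meets $X$. There are at most $k|X|$ of them. By item 1, each removal produces a ratio of norm at most $3/2$, whose inverse has norm at most $2$. Therefore
$$\psi_Y=v\psi',\qquad \psi'\in\mathcal B_{X^c},\qquad \|v\|_1\|v^{-1}\|_1\le3^{k|X|}.$$
Since $\hat\psi'$ commutes with $A$, we have $A^{\psi_Y}=\hat v^{-1}A\hat v$. Now apply (2).

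*Item 3.* The commutator $[\varphi_y,\hat u_I]$ vanishes for all but at most $k|I|$ values of $y$. For those values, item 2 gives
$$\bigl\|[\varphi_y,\hat u_I]^{\psi_Y}1\bigr\|_1=\bigl\|\varphi_y^{\psi_Y}u_I-u_I\,\varphi_y^{\psi_Y}1\bigr\|_1\le2K^k\|u_I\|.$$
Sum over $y$ and $I$, and use (3). ∎

From now on, $\psi=\psi_Y$ and $L=H_0+F_Y$. Let $\kappa=c|\lambda|_\infty$. If $z\notin\Sigma_\kappa$, then $\kappa a/|a-z|$ is less than $1$ on the closed set $\Sigma$ and tends to $\kappa$ as $a\to\infty$. Its supremum is thus less than $1$. By item 3, the series (4) gives $(L-z)^{-1}$.

On $\Gamma_0$, Lemma 1 applies with $\theta=1/6$. Since $L1=0$, the Riesz projection of $L$ has the form $u\mapsto\ell(u)1$, with $\|\ell\|\le2$. Define
$$\omega_\lambda(A)=\ell(A^\psi1),\qquad\text{so that}\qquad|\omega_\lambda(A)|\le2K^{|X|}\|A\|\quad(A\in\mathcal A_X). \tag{6}$$

On $\Gamma_\mu$, Lemma 1 applies with $\theta=1/3$. Call this Riesz projection $P$. The two circles enclose disjoint parts of the spectrum, so $\ell\circ P=0$. By (4), the maps $\ell$, $P$, $LP$ and $H_0P$ are analytic on $\mathbb D^Y$. Their norms are bounded in terms of $\mu$ and $\gamma$ alone.

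**Corollary 3.** Let $\lambda$ be real and let $\Lambda\supset X_Y$ be finite. On $\mathcal H_\Lambda$, the vector $\psi$ is the non-degenerate ground state of $H(\lambda)$, and $\operatorname{spec}(H(\lambda)-E)\subset\Sigma_\kappa$. Moreover, $\omega_\lambda(A)=\langle\psi,A\psi\rangle/\langle\psi,\psi\rangle$ for $A\in\mathcal A_\Lambda$.

*Proof.* The resolvent (4) preserves $\mathcal B_\Lambda=\mathcal H_\Lambda$. There $L$ is similar to the self-adjoint operator $H(\lambda)-E$. The spectrum of the latter therefore lies in $\Sigma_\kappa\cap\mathbb R\subset\{0\}\cup[1-\kappa,\infty)$. Its spectral projection at $0$ is $\xi\mapsto\ell(\psi^{-1}\xi)\psi$, which must be the orthogonal projection onto $\psi$. Apply it to $\xi=A\psi$. ∎

## 4. Locality from the Schwarz lemma

**Lemma 4.** Let $f$ be an analytic function on $\mathbb D^Y$ with values in a Banach space. Let $n>0$, and suppose that $f$ vanishes at every real $\lambda$ with fewer than $n$ nonzero coordinates. Then
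$$\|f(\varepsilon,\dots,\varepsilon)\|\le q^n\sup\|f\|.$$

*Proof.* By analyticity, $f$ vanishes on every coordinate subspace of dimension less than $n$. So every monomial in its Taylor series contains at least $n$ variables. Thus $z\mapsto f(z,\dots,z)$ vanishes to order at least $n$ at $0$, and the Schwarz lemma applies. ∎

Here is how such vanishing arises. For a finite nonempty set $X$ and $r>0$, let $X^r=\{x:\operatorname{dist}(x,X)<r\}$. Suppose that $\lambda$ is real and has fewer than $r/R$ nonzero coordinates. Call $X_y$ *active* if $\lambda_y\ne0$.

Starting from $X$, keep adjoining active sets that meet the current set. This ends with a set $Z$ such that $X\subset Z\subset X^r$ and every active set lies in $Z$ or in $Z^c$. The ground state therefore factorizes as $\psi=\psi'\psi''$, with $\psi'\in\mathcal B_Z$ and $\psi''\in\mathcal B_{Z^c}$. This has three consequences.

- **(Z1)** $\omega_\lambda$ is a product state between $Z$ and $Z^c$.
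- **(Z2)** For $A\in\mathcal A_Z$, both $\omega_\lambda(A)$ and $A^\psi1=A^{\psi'}1\in\mathcal B_Z$ are determined by the active terms inside $Z$.
- **(Z3)** $F_Y$ preserves $\mathcal B_Z$, by (Z2) and (5). Hence so do $P$ and $LP$, by (4).

The Hamiltonian $H_\Lambda$ corresponds to $Y=\{y:X_y\subset\Lambda\}$ and $\lambda=(\varepsilon,\dots,\varepsilon)$. We mark the associated objects with a subscript $\Lambda$. Let $\chi_r$ be the projection on $\mathcal B$ that keeps the components with $I\subset\{x:|x|<r\}$.

**Proposition 5.** Let $A\in\mathcal A_X$ and $B\in\mathcal A_{X'}$, with $X$ and $X'$ disjoint. Let $\Lambda$ contain $X$, $X'$, $0$ and $x$. With a constant $C=C(\Lambda_0,\mu,\gamma)$:

(a) $\omega_\Lambda(A)$ and $A^{\psi_\Lambda}1\in\mathcal B$ converge as $\Lambda\nearrow\mathbb Z^\nu$.

(b) $|\omega_\Lambda(AB)-\omega_\Lambda(A)\omega_\Lambda(B)|\le6K^{|X|+|X'|}\|A\|\|B\|\,q^{\operatorname{dist}(X,X')/R}$.

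(c) $\|H_0(1-\chi_r)P_\Lambda w_0\|_1\le Cq^{r/R}$ for every $r>0$.

(d) For $j\in\{0,1\}$ and $u=L_\Lambda^jP_\Lambda w_x$, we have $|\omega_\Lambda(\hat w_0^*\hat u)-\mu^j\delta_{0x}|\le Cq^{\max(1,|x|/R)}$.

*Proof.* In each case we apply Lemma 4 to the corresponding function of $\lambda$.

(a) Let $\Lambda\supset X^r$. From $\omega_\lambda(A)$, or from $A^\psi1$, subtract the same quantity with all terms $X_y\not\subset X^r$ removed. By Proposition 2 and (6), the difference is bounded by $4K^{|X|}\|A\|$. By (Z2), Lemma 4 applies with $n=r/R$. So the values for the volumes $\Lambda$ and $X^r$ differ by at most $4K^{|X|}\|A\|q^{r/R}$. This is the Cauchy property.

(b) Use (6) for the bound, and (Z1) with $r=\operatorname{dist}(X,X')$ for the vanishing.

(c) Use the uniform bound on $H_0P$, and (Z3) with $X=\{0\}$.

(d) With $u=L^jPw_x$, the function $\omega_\lambda(\hat w_0^*\hat u)=\ell\bigl((\hat w_0^*)^\psi u\bigr)$ is bounded by $2K\|L^jP\|_1$. At $\lambda=0$ it equals $\mu^j\delta_{0x}$, so we may take $n=1$.

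For $x\ne0$ we may also take $n=|x|/R$. Indeed, with $X=\{x\}$ and $r=|x|$, we have $0\notin Z$, and $u\in\mathcal B_Z$ by (Z3). By (Z1) the function then equals $\omega_\lambda(\hat w_0^*)\,\ell(u)$, and $\ell(u)=0$. ∎

## 5. Infinite volume and the one-particle subspace

### Proof of (A)

Corollary 3 gives the finite-volume assertions. Proposition 5(a) defines the state $\omega$ and the elements $A^\sharp=\lim A^{\psi_\Lambda}1$.

By (5), it also shows that $F_\Lambda u_I$ converges for each component $u_I$. The uniform relative bound then gives a limit $Fu=\lim F_\Lambda u$ for every $u\in\mathcal D$, with $\|Fu\|_1\le c\varepsilon\|H_0u\|_1$.

From now on, $L=H_0+F$ denotes this limit, and $P$ is its Riesz projection for $\Gamma_\mu$. By (4), the resolvents of $L_\Lambda$ converge strongly to those of $L$ outside $\Sigma_{c\varepsilon}$. Likewise $L_\Lambda^jP_\Lambda\to L^jP$ and $H_0P_\Lambda\to H_0P$ strongly. The limits do not depend on the sequence of volumes. So $\omega$ is translation invariant, and $L$ commutes with the translations $\tau_x$ of $\mathcal B$.

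Define the contraction
$$J:\mathcal B\to\mathcal H,\qquad Ju=\hat u\Omega .$$
It satisfies $J\tau_x=U_xJ$. In finite volume, for $A\in\mathcal A_\Lambda$ and $u\in\mathcal B_\Lambda\cap\mathcal D$, we have
$$A\Omega_\Lambda=\widehat{A^{\psi_\Lambda}1}\;\Omega_\Lambda,\qquad (H_\Lambda-E_\Lambda)\hat u\Omega_\Lambda=\widehat{L_\Lambda u}\;\Omega_\Lambda. \tag{7}$$
We can pass to the limit in inner products of such vectors, because $\omega_\Lambda(A_\Lambda)\to\omega(A)$ whenever $A_\Lambda\in\mathcal A_\Lambda$ converges in norm to $A$.

The first identity in (7) gives $A\Omega=JA^\sharp$. Hence $J\mathcal B$ and $J\mathcal D$ are dense. The second gives $\langle Ju,JLv\rangle=\langle JLu,Jv\rangle$, first for finite sums of components and then on all of $\mathcal D$. In particular, $Ju=0$ implies $JLu=0$. So
$$HJu:=JLu$$
defines a symmetric operator on $J\mathcal D$. Since $\pm i\notin\Sigma_{c\varepsilon}$, the operators $H\pm i$ have the dense range $J\mathcal B$. Thus $H$ is essentially self-adjoint. Its closure, again called $H$, commutes with the $U_x$ and annihilates $\Omega$.

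By (7), the finite-volume inequalities
$$\|(H_\Lambda-E_\Lambda-z)\xi\|\ge\operatorname{dist}(z,\Sigma_{c\varepsilon})\|\xi\|,\qquad H_\Lambda-E_\Lambda\ge(1-c\varepsilon)\bigl(1-|\Omega_\Lambda\rangle\langle\Omega_\Lambda|\bigr)$$
pass to the core $J\mathcal D$. They give $\operatorname{spec}H\subset\Sigma_{c\varepsilon}$ and $\ker H=\mathbb C\Omega$.

For $z\notin\Sigma_{c\varepsilon}$ we now have $(H-z)^{-1}J=J(L-z)^{-1}$. Together with (7), this proves (1) for such $z$, in particular near $\pm i$. The left side of (1) is bounded by $\|A\|\|B\|/|\operatorname{Im}z|$, so Vitali's theorem extends (1) to all non-real $z$. ∎

### Proof of (B)

The circle $\Gamma_\mu$ misses $\Sigma_{c\varepsilon}$. Of the discs making up $\Sigma_{c\varepsilon}$, it therefore encloses exactly the one centred at $\mu$. Integrating the resolvents over it gives $\Pi_1J=JP$, where $\Pi_1$ is the orthogonal projection onto $\mathcal H_1$. Put
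$$b=Pw_0,\qquad \eta=Jb=\Pi_1\hat w_0\Omega .$$
By Lemma 1, the vectors $Pw_x=\tau_xb$ are total in $\operatorname{Ran}P$. Since $J$ has dense range, the vectors $U_x\eta$ are total in $\mathcal H_1$.

For $j=0,1$ set
$$G_j(x)=\langle\eta,H^jU_x\eta\rangle=\langle\hat w_0\Omega,JL^jPw_x\rangle,\qquad \rho_j(p)=\sum_xG_j(x)e^{-ix\cdot p}.$$
In the limit, Proposition 5(d) gives $|G_j(x)-\mu^j\delta_{0x}|\le Cq^{\max(1,|x|/R)}$. Also $G_j(-x)=\overline{G_j(x)}$. So $\rho_0$ and $\rho_1$ are real-valued and analytic.

Choose $\varepsilon_1\le\varepsilon_0$ so that $C\sum_xq^{\max(1,|x|/R)}\le1/2$ for $\varepsilon<\varepsilon_1$. Then $\rho_0\ge1/2$. Define
$$V(U_x\eta)=e^{ix\cdot p}\sqrt{\rho_0(p)},\qquad m=\rho_1/\rho_0 .$$
By Fourier inversion,
$$\langle U_y\eta,H^jU_x\eta\rangle=\int e^{i(x-y)\cdot p}\,m(p)^j\rho_0(p)\,dp\qquad(j=0,1).$$
The case $j=0$ shows that $V$ preserves inner products between two total sets, so it extends to a unitary. The case $j=1$ shows that $VHV^*$ is multiplication by $m$. By definition, $VU_xV^*$ is multiplication by $e^{ix\cdot p}$. ∎

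## 6. Scattering

Identify $\mathcal H_1$ with $L^2(\mathbb T^\nu)$ through $V$. For $f\in C^\infty(\mathbb T^\nu)$ define
$$\alpha_x(f)=\int e^{-ix\cdot p}f\rho_0^{-1/2}\,dp,\qquad b(f)=\sum_x\alpha_x(f)\,\tau_xb\in\mathcal D,\qquad B(f)=\widehat{b(f)}.$$
Then $B(f)\Omega=f$. The operators $B(f)$ commute and are linear in $f$. Hence
$$T\,a^*(f_1)\cdots a^*(f_n)\Omega_{\mathcal F}=B(f_1)\cdots B(f_n)\Omega \tag{8}$$
defines a linear map on the span of these Fock vectors. Here $a^*$ and $\Omega_{\mathcal F}$ are the creation operator and the vacuum of $\mathcal F$.

For $u\in\mathcal D$ put
$$\partial u=\widehat{H_0u}+\sum_y[\phi_y,\hat u]\in\mathcal A .$$
By (3), the sum converges in norm and $\|\partial u\|\le(1+2k\varepsilon)\|H_0u\|_1$. By (3), (5) and the identity $A\Omega=JA^\sharp$,
$$\partial(uv)=(\partial u)\hat v+\hat u\,\partial v,\qquad H\hat u\Omega=(\partial u)\Omega. \tag{9}$$

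Write $f_t=e^{-itm}f$, and let $\operatorname{vel}f=-\nabla m(\operatorname{supp}f)$ be the compact set of velocities of $f$. We write $O(|t|^{-\infty})$ for a quantity that decays faster than every power as $|t|\to\infty$.

Say that a family $A(t)\in\mathcal A$ *travels in* $Q\subset\mathbb R^\nu$ if, up to an error of norm $O(|t|^{-\infty})$, it is a finite sum with these two properties:

- The number of terms and their norms are polynomially bounded in $|t|$.
- Each term acts on at most $\mathrm{const}\cdot|t|^{1/2}$ sites, all lying in $tQ$.

The families travelling in $Q$ form a $*$-algebra containing the identity.

**Lemma 6.**

(i) $B(f_t)$ and $\partial b(f_t)$ travel in every open set $Q\supset\operatorname{vel}f$.

(ii) Let $Q_1,\dots,Q_n$ be at positive distances from one another. If $A_j$ and $A_j'$ travel in $Q_j$, then
$$\langle A_1\cdots A_n\Omega,\,A_1'\cdots A_n'\Omega\rangle=\prod_j\langle A_j\Omega,A_j'\Omega\rangle+O(|t|^{-\infty}). \tag{10}$$

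*Proof.* (i) Choose a bounded open set $Q'\supset\operatorname{vel}f$ whose closure lies in $Q$. The integral $\alpha_x(f_t)$ has phase $x\cdot p+tm(p)$. For $x\notin tQ'$, the gradient of this phase has length at least $\mathrm{const}\cdot(|x|+|t|)$ on $\operatorname{supp}f$. Repeated integration by parts gives $\alpha_x(f_t)=O((|x|+|t|)^{-s})$ for every $s$. These $x$ therefore contribute $O(|t|^{-\infty})$ in total.

There remain $O(|t|^\nu)$ terms, with bounded coefficients. In them, replace $b$ by $\chi_rb$, where $r=|t|^{1/(2\nu)}$. The difference $(1-\chi_r)b$ has no constant term, so by Proposition 5(c) it is $O(|t|^{-\infty})$ in graph norm. The resulting operators are uniformly bounded. They act on cubes of radius $r+R$ centred in $tQ'$. These cubes have $O(|t|^{1/2})$ sites and lie in $tQ$ for large $|t|$.

(ii) Let $A$ and $A'$ travel in sets at distance $d>0$. They commute up to $O(|t|^{-\infty})$. Applying Proposition 5(b) to each pair of terms gives
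$$|\omega(AA')-\omega(A)\omega(A')|\le|t|^{O(1)}K^{O(|t|^{1/2})}q^{d|t|/R}+O(|t|^{-\infty})=O(|t|^{-\infty}).$$
Up to $O(|t|^{-\infty})$, the left side of (10) equals $\omega\bigl(\prod_jA_j^*A_j'\bigr)$. Now split off one factor at a time. ∎

### Proof of (C)

Call a family of smooth functions $f_1,\dots,f_n$, with $n\ge0$, *admissible* if the sets $\operatorname{vel}f_j$ are disjoint. Let $\mathcal S\subset\mathcal F$ be the span of the corresponding vectors $\Psi=a^*(f_1)\cdots a^*(f_n)\Omega_{\mathcal F}$.

*Density.* Since $m$ is periodic and not constant, the analytic function $\nabla m$ is not constant. The zero set of a nonzero analytic function has measure zero. So the points $(p_1,\dots,p_n)$ with distinct $\nabla m(p_j)$ form an open set of full measure. This set is a countable union of products of small open boxes with disjoint velocity ranges. Hence admissible tensor products are total in $L^2(\mathbb T^{n\nu})$, and $\mathcal S$ is dense in $\mathcal F$.

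*Existence.* For admissible $\Psi$, put
$$\Psi(t)=e^{itH}Te^{-itH_f}\Psi=e^{itH}B(f_{1,t})\cdots B(f_{n,t})\Omega .$$
The maps $t\mapsto b(f_{j,t})$ are continuously differentiable in graph norm. By (9),
$$\Psi'(t)=ie^{itH}\sum_jB(f_{1,t})\cdots D_j(t)\cdots B(f_{n,t})\Omega,\qquad D_j(t)=\partial b(f_{j,t})-B(mf_{j,t}),$$
where $D_j(t)$ replaces the $j$th factor. The family $D_j$ travels in every neighbourhood of $\operatorname{vel}f_j$, and
$$D_j(t)\Omega=Hf_{j,t}-mf_{j,t}=0 .$$
By (10), the squared norm of each summand is therefore $O(|t|^{-\infty})$. So $\Psi'$ is integrable, and $W_\pm\Psi=\lim_{t\to\pm\infty}\Psi(t)$ exists.

*Isometry.* Let $\Psi$ and $\Xi$ come from admissible families $(f_j)$ and $(g_l)$. Choose $d>0$ such that any two velocity sets in the same family are at distance at least $d$. By a smooth partition of unity and multilinearity, we may assume that all velocity sets have diameter less than $d$. Then each $\operatorname{vel}f_j$ meets at most one $\operatorname{vel}g_l$, and conversely.

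Pair $B(f_{j,t})$ with $B(g_{l,t})$ when their velocity sets meet. Pair each remaining operator with the identity. Different pairs have disjoint compact velocity sets, so (10) applies.

If the two families are perfectly matched, by $j\mapsto l(j)$, we obtain
$$\langle W_\pm\Psi,W_\pm\Xi\rangle=\prod_j\langle f_j,g_{l(j)}\rangle .$$
Otherwise we obtain $0$, because $\mathcal H_1\perp\Omega$.

The Fock inner product $\langle\Psi,\Xi\rangle$ is the sum of $\prod_j\langle f_j,g_{\sigma(j)}\rangle$ over all bijections $\sigma$ between the two families. Functions with disjoint velocity sets have disjoint supports and are orthogonal. So this sum has the same value in both cases. Thus $W_\pm$ preserves inner products on $\mathcal S$ and extends to an isometry on $\mathcal F$.

*Intertwining.* The space $\mathcal S$ is invariant under $e^{isH_f}$ and $U_{f,x}$. Shifting $t$ in the limit gives $e^{isH}W_\pm=W_\pm e^{isH_f}$. From (8) we have $U_xT=TU_{f,x}$, and hence $U_xW_\pm=W_\pm U_{f,x}$. These identities hold for all $s$ and $x$, which gives the remaining assertions of (C). ∎
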